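\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Mixmaster solutions have no isolated singularities other than poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the mixmaster model are studied as functions of complex time, on every energy level. The exponentials of the isotropic roots of the associated Borcherds algebra are used to build holomorphic functions of the solution that are controlled by their own logarithmic derivatives. This gives a universal upper bound for the radius of meromorphy in terms of the initial data. It is then proved that every isolated singular point of every solution is a pole: algebraic and logarithmic branch points and isolated essential singularities do not occur. Outside the Taub and Belinskii -- Gibbons -- Page -- Pope families, the non-polar singular points of a solution form a non-empty perfect set. A similar bound for the radius is obtained for the Toda chain of every non-degenerate Cartan matrix of indefinite type.
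\end{abstract}

\maketitle

\section{Introduction}

The mixmaster universe is the basic example of an oscillatory approach to a cosmological singularity \cite{Misner,BKL}. Its equations form a pseudo-Euclidean generalized Toda chain. For the integrable Euclidean chains, the underlying Lie algebra determines the functions that solve the problem: exponentials for finite-dimensional algebras \cite{Kostant} and theta functions for affine ones \cite{AvM}.

Pavlov \cite{Pavlov} applied this point of view to the mixmaster model. He found integer Kovalevskaya exponents and associated the six root vectors with a Borcherds algebra \cite{Borcherds}. The three spacelike roots alone give the hyperbolic Kac -- Moody algebra of the billiard limit \cite{Buyl}. He took the integer exponents as a sign of regular behavior, and left open the class of functions in which the model is solved.

Other studies point away from regularity. The model passes the standard Painlev\'e test \cite{CGR1} but fails the perturbative one \cite{LMC,CGR2}. Latifi, Musette and Conte \cite{LMC} found a branched essential singularity in the equations in variations along the Taub solution, and attributed a movable singularity of this kind to the general solution; see also \cite{MC,SCM}. They also suggested studying the radius of convergence of the generic Laurent series. Morales-Ruiz and Ramis \cite{MR} excluded a complete set of rational integrals. Bountis and Drossos \cite{BD} saw numerically an intricate natural boundary in complex time. A natural boundary is known exactly for the three-parameter Darboux -- Halphen solutions, where it is a circle or a line (see \cite{LMC}). These works rest on perturbations of special solutions or on computation, and do not determine the singularities of an arbitrary solution.

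The purpose of this paper is to obtain results valid for every solution, with no assumption of single-valuedness or of genericity. We bound the radius of meromorphy by the initial data (Theorem \ref{Landau}). We prove that an isolated singular point is always a pole, even if infinite branching around it is allowed (Theorem \ref{Picard}). We deduce that, apart from two classical families, every solution has non-polar singular points, and that uncountably many of them lie near each one (Theorem \ref{Perfect}). The last section extends the bound to Kac -- Moody chains (Theorem \ref{KM}).

\section{Mixmaster model as a Toda chain}

In Misner's coordinates ${\bf q}=(\alpha,\beta_+,\beta_-)$ the superHamiltonian is
\be\label{Ham}
{\cal H}=\frac12\langle{\bf p},{\bf p}\rangle+\sum_{j=1}^6 g_j e^{({\bf a}_j,{\bf q})},\qquad
g_1=g_2=g_3=1,\quad g_4=g_5=g_6=-2 .
\ee
Here $\langle\cdot,\cdot\rangle$ is the Minkowski product of signature $(-,+,+)$, and $(\cdot,\cdot)$ is the Euclidean one. The spacelike roots are
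$$
{\bf a}_1=(4,-8,0),\qquad {\bf a}_2=(4,4,4\sqrt3),\qquad {\bf a}_3=(4,4,-4\sqrt3).
$$
Each has square $48$, and their pairwise products equal $-48$. The isotropic roots are
$$
{\bf a}_4=\tfrac12({\bf a}_2+{\bf a}_3),\qquad {\bf a}_5=\tfrac12({\bf a}_1+{\bf a}_2),\qquad {\bf a}_6=\tfrac12({\bf a}_1+{\bf a}_3).
$$
Hamilton's equations give $({\bf a},{\bf q})''=-\sum_j g_j\langle{\bf a},{\bf a}_j\rangle e^{({\bf a}_j,{\bf q})}$, where the prime is $d/dt$. In the variables $X_i=\sqrt{-24}\,\exp\frac12({\bf a}_i,{\bf q})$, $i=1,2,3$, they become
\be\label{mix}
(\log X_i)''=X_i^2-(X_j-X_k)^2 .
\ee
From now on $(i,j,k)$ is a permutation of $(1,2,3)$. The energy integral is
\be\label{energy}
E=-24{\cal H}=\sum_{i<j}\frac{X_i'X_j'}{X_iX_j}+\sum_i X_i^2-2\sum_{i<j}X_iX_j .
\ee
The vacuum model has $E=0$, but we allow any value of $E$.

By a \emph{solution} we mean a complex meromorphic solution of (\ref{mix}) with $X_1X_2X_3\not\equiv0$. The system is invariant under permutations, under $X\mapsto-X$, and under the scaling
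\be\label{scaling}
X(t)\mapsto\lambda X(t_0+\lambda t).
\ee
We will use the exponentials of the isotropic roots and their differences,
$$
x_i=X_jX_k,\qquad \Delta_1=x_2-x_3,\quad \Delta_2=x_3-x_1,\quad \Delta_3=x_1-x_2 .
$$
Note that $\Delta_i=\pm X_i(X_j-X_k)$.

Two families of solutions are meromorphic in the whole plane. The Taub solutions \cite{Taub} have $X_j\equiv X_k$ for some pair of indices. Then $X_i$ and $(X_iX_j)^{1/2}$ both satisfy $(\log y)''=y^2$, whose solutions are $\pm b/\sinh b(t-t_1)$, including the limit $b=0$. The Belinskii -- Gibbons -- Page -- Pope (BGPP) solutions \cite{BGPP} satisfy
\be\label{BGPP}
X_i'=\pm X_i(X_j+X_k-X_i)
\ee
with a common sign. Equivalently, $x_i'=\pm2X_1X_2X_3$ for all $i$. Hence $x_i=\wp(t-t_1)-e_i$ for a possibly degenerate Weierstrass function, and $X_i=\pm x_i'/(2x_i)$.

We call all other solutions \emph{ordinary}. For real ${\bf q}(t)$ the $X_i$ are imaginary, which is incompatible with (\ref{BGPP}). So every real mixmaster universe without axial symmetry is ordinary. The Bianchi VIII model is described by the same equations (\ref{mix}), with the sign of one $X_i$ reversed.

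\begin{lemma}\label{const}
A solution is ordinary if and only if no $\Delta_i$ vanishes identically and some $\Delta_i$ is not constant.
\end{lemma}

\pf Some $\Delta_i$ vanishes identically exactly for Taub solutions, and all $\Delta_i$ are constant for BGPP solutions. Conversely, let all $\Delta_i$ be non-zero constants. Adding two of the equations (\ref{mix}) gives
$$
x_ix_i''-x_i'^2=2x_i^2(x_j+x_k)-2x_1x_2x_3 .
$$
The derivatives $x_i'$ coincide. Subtracting two of these equations and dividing by $x_i-x_j$, we get $x_i''=2(x_1x_2+x_2x_3+x_3x_1)$. Then $x_i'^2=4x_1x_2x_3=(2X_1X_2X_3)^2$, which is (\ref{BGPP}).\epf

\section{Kovalevskaya exponents and poles}

For a meromorphic function $f\not\equiv0,1$ put
\be\label{L}
{\cal L}(f)=\frac{(\log f)''}{f-1}=\frac{f''}{f-1}-\frac{f''}{f}-\frac{f'}{f}\,\frac{f'}{f-1}+\Big(\frac{f'}{f}\Big)^2 .
\ee
The right side contains only logarithmic derivatives of $f$ and $f-1$. The difference of two equations (\ref{mix}) is
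$$
(\log (X_j/X_i))''=2(X_j-X_i)(X_i+X_j-X_k).
$$
Therefore an ordinary solution satisfies
\be\label{key}
{\cal L}(X_j/X_i)=2X_i(X_i+X_j-X_k),\qquad
4X_i^2={\cal L}(X_j/X_i)+{\cal L}(X_k/X_i).
\ee
These identities are the basis of all our estimates.

The leading terms of a solution will be governed by the algebraic system
\be\label{balance}
-m_i=c_i^2-(c_j-c_k)^2,\qquad m_i=-1\ \text{ whenever }\ c_i\ne0 .
\ee
Up to a permutation and a common sign of the $c_i$, it has three solutions:
\begin{align*}
\text{(I)}\quad& c=(0,0,0),&& m=(0,0,0);\\
\text{(II)}\quad& c=(1,0,0),&& m=(-1,1,1);\\
\text{(III)}\quad& c=(1,1,1),&& m=(-1,-1,-1).
\end{align*}
Indeed, the cases with at most one non-zero $c_i$ are immediate. If exactly two are non-zero, say $c_1$ and $c_2$, then $1=c_1^2-c_2^2=-1$, which is impossible. If all three are non-zero, the numbers $\omega_i=c_j+c_k-c_i$ satisfy $\omega_j\omega_k=1$. So they all equal $1$ or all equal $-1$, and this gives (III).

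Type (II) has the Kovalevskaya exponents $-1,1,1,2,2,2$ of \cite{Pavlov}, and type (III) has $-1,-1,-1,2,2,2$ \cite{LMC}. At a pole of $X_i$ of type (II), the function $e^{({\bf a},{\bf q})}$ has order $-2\langle{\bf a},{\bf a}_i\rangle/\langle{\bf a}_i,{\bf a}_i\rangle$. For the isotropic roots this order is non-negative, precisely because the off-diagonal entries of a Borcherds -- Cartan matrix are non-positive.

\begin{lemma}\label{poles}
Wherever an ordinary solution is meromorphic, the functions $\Delta_l$ and $(\Delta_l')^2x_i$ are holomorphic, for all $l$ and $i$.
\end{lemma}

\pf Consider the point $t=0$. By (\ref{L}), ${\cal L}(f)$ has at most a double pole, so by (\ref{key}) each $X_i$ has at most a simple pole. Its residue $c_i$ and its order $m_i$ satisfy (\ref{balance}). In cases (I) and (II) the $x_i$ themselves are holomorphic.

In case (III) write $X_i=t^{-1}e^{\varphi_i}$ with $\varphi_i(0)=0$. Then
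\be\label{phi}
t^2\varphi_i''=e^{2\varphi_i}-1-(e^{\varphi_j}-e^{\varphi_k})^2 .
\ee
The coefficient of $t^n$ in $\varphi_i$, multiplied by $(n+1)(n-2)$, is a polynomial in the lower coefficients. So the coefficients of $t$ vanish, and those of $t^2$ determine $\varphi$. Since $\varphi(-t)$ also solves (\ref{phi}), $\varphi$ is even. Hence $x_i-t^{-2}$ is holomorphic and even. Thus $\Delta_l$ is holomorphic and $\Delta_l'(0)=0$, which cancels the double pole of $x_i$ in $(\Delta_l')^2x_i$.\epf

We also need coordinates that are regular at a pole of type (II). Measure the deviation from (\ref{BGPP}) by
$$
\mu_i=X_i'/X_i-(X_j+X_k-X_i).
$$
Then (\ref{mix}) is equivalent to $\mu_i'=X_i\mu_i-X_j\mu_j-X_k\mu_k$. Put $\xi=1/X_1$ and $\nu=X_1\mu_1$, so that $X_2=\xi x_3$, $X_3=\xi x_2$ and $\mu_1=\xi\nu$. In the variables $(\xi,x_2,x_3,\nu,\mu_2,\mu_3)$ the system is polynomial:
\be\label{chart}
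\begin{aligned}
\xi'&=1-\xi^2(x_2+x_3+\nu),&\quad \nu'&=\xi\nu(x_2+x_3+\nu)-x_3\mu_2-x_2\mu_3,\\
x_2'&=x_2(2\xi x_3+\xi\nu+\mu_3),& \mu_2'&=\xi(x_3\mu_2-x_2\mu_3)-\nu,\\
x_3'&=x_3(2\xi x_2+\xi\nu+\mu_2),& \mu_3'&=\xi(x_2\mu_3-x_3\mu_2)-\nu .
\end{aligned}
\ee

\section{Radius of meromorphy}

We recall the lemma on the logarithmic derivative of Nevanlinna and Hiong (see \cite[Ch.~2]{Hayman} and \cite[Ch.~4]{Yang}). Let $m(r,F)$ be the mean of $\log^+|F|$ over the circle $|t|=r$. If $F$ is holomorphic in the unit disc and $F(0)\ne0$, then for $n=1,2$ and $\frac12\le r<\rho<1$
\be\label{LLD}
m\Big(r,\frac{F^{(n)}}{F}\Big)\le C\Big(1+\log^+m(\rho,F)+\log\frac1{\rho-r}+\log^+\log^+\frac1{|F(0)|}\Big),
\ee
with an absolute constant $C$. Below, the letter $C$ may change its value from line to line.

The next lemma follows the classical route from (\ref{LLD}) to theorems of Landau and Schottky type \cite{Hayman,Yang}. For the use of Nevanlinna theory together with Laurent expansions for autonomous equations, see Eremenko \cite{Eremenko}.

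\begin{lemma}\label{self}
Let $F_1,\ldots,F_N$ be holomorphic in the unit disc, with product $\Pi\not\equiv0$. Suppose that for all $a$
\be\label{Lambda}
|F_a|\le M\Lambda^p,\qquad \Lambda=1+\sum_{b=1}^N\Big(\Big|\frac{F_b'}{F_b}\Big|+\Big|\frac{F_b''}{F_b}\Big|\Big).
\ee
Then $|\Pi(0)|\le C$ and $|F_a(0)\Pi(0)|\le C$, where $C$ depends only on $N$, $M$ and $p$.
\end{lemma}

\pf We may assume $\Pi(0)\ne0$. Put $\ell=\log^+(1/|\Pi(0)|)$ and $T(r)=\sum_a m(r,F_a)$. By subharmonicity, $T$ is non-decreasing and $\sum_a\log^+|F_a(0)|\le T(r)$. Hence $\log^+(1/|F_b(0)|)\le\ell+T(\rho)$. From (\ref{Lambda}) and (\ref{LLD}) we obtain
\begin{align*}
T(r)&\le C\Big(1+\log(1+\ell)+\log(1+T(\rho))+\log\frac1{\rho-r}\Big)\\
&\le\frac12T(\rho)+C'\Big(1+\log(1+\ell)+\log\frac1{\rho-r}\Big).
\end{align*}
Iterate this inequality along the radii $r_n=\frac34-2^{-n-2}$, $n\ge0$. Since $T(r_n)\le T(\frac34)<\infty$ and $\sum n2^{-n}$ converges, we get $T(\frac12)\le C(1+\log(1+\ell))$. Therefore
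$$
|F_a(0)|\le C(1+\ell)^K
$$
with a constant $K$. If $|\Pi(0)|\ge1$, then $\ell=0$ and all $F_a(0)$ are bounded. Otherwise $|\Pi(0)|=e^{-\ell}<1$ and $|F_a(0)\Pi(0)|\le Ce^{-\ell}(1+\ell)^K$, which is bounded.\epf

Take an ordinary solution and an index $l$ such that $D=\Delta_l'\not\equiv0$. We apply the lemma to the seven functions
\be\label{seven}
\Delta_1,\ \Delta_2,\ \Delta_3,\qquad D,\qquad D^2x_1,\ D^2x_2,\ D^2x_3 .
\ee
They are holomorphic by Lemma \ref{poles}. Under (\ref{scaling}) they have weights $w_F=2$, $3$ and $8$ respectively. Their product
$$
\Pi=\pm D^7(X_1X_2X_3)^3\prod_{i<j}(X_i-X_j)
$$
has weight $33$.

For $f=X_j/X_i$ we have $f=x_i/x_j$ and $f-1=\pm\Delta_k/x_j$. Both are, up to sign, products of integer powers of the functions (\ref{seven}). So (\ref{L}) gives $|{\cal L}(f)|\le C\Lambda^2$, and (\ref{key}) gives $|X_i|\le C\Lambda$. It follows that
$$
|\Delta_i|\le C\Lambda^2,\qquad |D|\le|\Delta_l|\Lambda\le C\Lambda^3,\qquad |D^2x_i|\le C\Lambda^8 .
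$$
Thus (\ref{Lambda}) holds with absolute constants. If the solution is meromorphic in $|t-t_0|<R$, we use (\ref{scaling}) with $\lambda=R$ and conclude that
\be\label{bounds}
R^{33}|\Pi(t_0)|\le C,\qquad R^{33+w_F}|F(t_0)\Pi(t_0)|\le C
\ee
for each $F$ in (\ref{seven}). Together with Lemma \ref{const}, this proves our first result.

\begin{theorem}\label{Landau}
There is an absolute constant $C$ with the following property. If a solution of (\ref{mix}) is meromorphic in the disc $|t-t_0|<R$ and holomorphic at $t_0$, then at $t_0$
$$
R^{33}\,|X_1X_2X_3|^3\prod_{i<j}|X_i-X_j|\ \max_l|\Delta_l'|^7\le C .
$$
The left side vanishes identically in $t_0$ only for the Taub and BGPP solutions.
\end{theorem}

\section{Isolated singular points}

\begin{theorem}\label{Picard}
Suppose that a solution of (\ref{mix}) can be continued meromorphically along every path in a punctured disc $0<|t-t_*|<\delta$. Then it is single-valued there and extends meromorphically to $t_*$.
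\end{theorem}

No restriction is placed on the number of sheets or on the growth of the solution, and poles are allowed to accumulate at $t_*$.

The proof uses two facts about subharmonic functions.

\begin{itemize}
\item[(a)] If $u\not\equiv-\infty$ is subharmonic and bounded above in $\re z>0$, then $u(\lambda z)/\lambda$ converges in $L^1_{\rm loc}$ to a real multiple of $\re z$ as $\lambda\to+\infty$ \cite[Sec.~16.1]{H2}.
\item[(b)] If subharmonic functions $u_n$ converge in $L^1_{\rm loc}$ to a harmonic function $u$, then their gradients converge in $L^1_{\rm loc}$, and $\limsup_n\sup_K(u_n-u)\le0$ for every compact set $K$ \cite[Sec.~3.2]{HC}.
\end{itemize}

\pf The Taub and BGPP solutions are meromorphic in $\mathbb C$, so let the solution be ordinary. By (\ref{scaling}) we may take $t_*=0$ and $\delta=2$. Put $t=e^{-s}$. The solution is a single-valued meromorphic function of $s$ in the half-plane $\re s>0$. It suffices to show that some branch extends meromorphically to a neighborhood of $t=0$. The identity theorem then gives periodicity in $s$.

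\emph{Step 1. Exponents of growth.} For $|t|<1$ every branch is meromorphic in the disc of radius $|t|$ about $t$. By (\ref{bounds}), the holomorphic functions $t^{33}\Pi$ and $t^{33+w_F}F\Pi$ are bounded in $\re s>0$. So each $F$ in (\ref{seven}) is a power of $t$ times a quotient of two bounded holomorphic functions of $s$.

Regard $F$ as a function of $s$, and write $F_s=dF/ds=-tF'$. By (a) and (b), there is a real number $\kappa_F$ such that, as $\lambda\to+\infty$,
\be\label{mean}
\frac{\log|F(\lambda z)|}{\lambda}\to-\kappa_F\re z,\qquad \frac{F_s}{F}(\lambda z)\to-\kappa_F
\qquad\text{in }L^1_{\rm loc}(\re z>0).
\ee
The last assertion of (b) also gives
\be\label{upper}
|F|\le|t|^{\kappa_F-1/2}\qquad\text{for }|\arg s|\le\pi/3\text{ and large }\re s .
\ee

\emph{Step 2. A sequence of good points.} With $dA$ the area element, put
$$
I_n(z)=\sum_F\bigg\{\Big|\frac{\log|F(nz)|}{n}+\kappa_F\re z\Big|
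+\int_{|\sigma|<2}\Big|\frac{F_s}{F}(nz+\sigma)+\kappa_F\Big|\,dA(\sigma)\bigg\}.
$$
By (\ref{mean}) and Fubini's theorem, the integral of $I_n$ over $|z-2|<\frac12$ tends to zero. Choose points $z_n$ in this disc with $I_n(z_n)\to0$, and put $s_n=nz_n$, $t_n=e^{-s_n}$. Then $|\arg s_n|<\pi/6$.

Suppose that some $F$ has a zero in $|s-s_n|\le1$. By the argument principle, the integral of $F_s/F+\kappa_F$ over almost every circle $|s-s_n|=r$, $1<r<2$, has modulus at least $2\pi$. This would give $I_n(z_n)\ge2\pi$. So for large $n$ there are no such zeros. By the mean value inequality, $tF'/F\to\kappa_F$ locally uniformly in $|s-s_n|<1$, together with all derivatives in $s$.

The same then holds for any product $G$ of integer powers of the seven functions, with an exponent $\kappa_G$ defined additively:
\be\label{good}
\frac{tG'}{G}\to\kappa_G,\qquad \frac{t^2G''}{G}\to\kappa_G(\kappa_G-1),\qquad t^2(\log G)''\to-\kappa_G,\qquad
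\frac{\log|G(s_n)|}{\log|t_n|}\to\kappa_G .
\ee
This applies to $f=X_j/X_i$, to $f-1$, and to $X_i^2=x_jx_k/x_i$. Let $2m_i$ be the exponent of $X_i^2$.

By (\ref{L}) and (\ref{key}), $t^2X_i^2$ converges to a constant locally uniformly on these discs. Passing to a subsequence, we have
$$
tX_i\to c_i,\qquad tX_i'/X_i\to m_i .
$$
If $c_i\ne0$, the logarithmic derivative of $tX_i$ with respect to $s$ tends to zero, so $m_i=-1$. Multiplying (\ref{mix}) by $t^2$ and passing to the limit, we obtain (\ref{balance}). By symmetry, we may assume that $(c,m)$ is one of (I), (II), (III).

\emph{Step 3. Types (I) and (II).} Consider the rescaled solutions $t_nX(t_n\tau)$, with the branch corresponding to $s_n$. At $\tau=1$, their values tend to $c$ and their logarithmic derivatives tend to $m$.

In case (I), write (\ref{mix}) as a polynomial first order system for $X_i$ and $X_i'/X_i$. The initial data tend to the equilibrium at the origin. In case (II), the initial data in the coordinates (\ref{chart}) tend to $(1,0,0,0,0,0)$. These are the data of the entire solution $(\tau,0,0,0,0,0)$.

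In both cases, continuous dependence on the initial data shows that for large $n$ the rescaled solution is meromorphic in $|\tau-1|<2$. This disc contains $\tau=0$, as required.

\emph{Step 4. Type (III).} Here the limit is a saddle, so convergence along a sequence is not enough. We first show that there is convergence along the whole real axis of $s$.

For $f=X_j/X_i$ we have $\kappa_f=0$ and $f(s_n)\to1$. Let $\kappa$ be the exponent of $f-1$. The first identity (\ref{key}) gives $t^2{\cal L}(f)\to2$, while (\ref{L}) and (\ref{good}) give $t^2{\cal L}(f)\to\kappa(\kappa-1)$. So $\kappa=2$ or $\kappa=-1$. The last relation in (\ref{good}) excludes $\kappa=-1$, because $f(s_n)-1\to0$.

Since $x_j$ has exponent $-2$, every $\Delta_k=\pm x_j(f-1)$ has exponent $0$. Put $\eta=|t|^{3/2}$. By (\ref{upper}) and Cauchy's estimate in the variable $s$,
\be\label{small}
t^2\Delta_k=O(\eta),\qquad t^3\Delta_k'=O(\eta)
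\ee
in the convex region $\Omega=\{|\arg s|\le\pi/4,\ \re s\ge s_0\}$. Here $s_0$ is a large constant.

Let $u_i=tx_i'/x_i$. The energy integral (\ref{energy}) reads
\be\label{energyu}
4t^2E=2\sum_{i<j}u_iu_j-\sum_iu_i^2+4t^2\Big(\sum_iX_i^2-2\sum_ix_i\Big).
\ee
Let $\zeta=x_1^{-1/2}$, and consider a point of $\Omega$ at which
\be\label{boot}
|\zeta/t-1|\le\tfrac12 .
\ee
There $t^2x_1$ is bounded above and below. By (\ref{small}),
$$
t^2x_i=t^2x_1+O(\eta),\qquad t^2X_i^2=t^2x_1+O(\eta),\qquad u_i=u_1(1+O(\eta))+O(\eta).
$$
Substitution into (\ref{energyu}) gives $3u_1^2-12t^2x_1=O(\eta)(1+|u_1|^2)$. For large $s_0$ this implies that $u_1$ is bounded and that $u_1^2=4t^2x_1+O(\eta)$. Since $\zeta'=-u_1\zeta/(2t)$, we obtain
\be\label{zeta}
\zeta'^2=1+O(\eta),
\ee
uniformly over all points of $\Omega$ satisfying (\ref{boot}).

Fix a real $s\ge s_0$, and move along the straight segment from $s_n$ to $s$. For large $n$, the modulus $|t|$ increases along it and $|dt|\le\sqrt2\,d|t|$. Choose the branch of $\zeta$ with $\zeta/t\to1$ at $s_n$. Then also $\zeta'\to1$ at $s_n$, because $u_1\to-2$ there. As long as (\ref{boot}) holds, (\ref{zeta}) and continuity give $\zeta'=1+O(\eta)$. Hence
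$$
|\zeta-t|\le|\zeta(s_n)-t_n|+C|t|^{5/2}=o(|t_n|)+C|t|^{5/2},
$$
with $C$ independent of $n$ and $s$. For large $s_0$ and $n$ the right side is less than $|t|/4$. So (\ref{boot}) persists along the whole segment. Letting $n\to\infty$, we find that $t^2x_1=1+O(\eta)$ and $u_1=-2+O(\eta)$ at every real $s\ge s_0$.

By (\ref{small}) the same holds for $x_2$ and $x_3$. Thus, after a common change of sign if necessary, $X_i=t^{-1}e^{\varphi_i}$ with $\varphi_i\to0$ and $d\varphi_i/ds\to0$ as $s\to+\infty$. In the variable $s$, equation (\ref{phi}) is autonomous:
$$
\frac{d^2\varphi_i}{ds^2}+\frac{d\varphi_i}{ds}=e^{2\varphi_i}-1-(e^{\varphi_j}-e^{\varphi_k})^2 .
$$
Its linear part at the origin is diagonalizable, with the triple eigenvalues $1$ and $-2$. Our orbit therefore lies eventually on the local stable manifold, which is complex analytic of dimension three. On this manifold the linear part is $-2$ times the identity and has no resonances. By Poincar\'e's theorem the restricted system is holomorphically linearizable (see \cite[Ch.~I]{IY} for both theorems).

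Hence $\varphi=\Phi(be^{-2s})=\Phi(bt^2)$ for a vector $b\in\mathbb C^3$ and a map $\Phi$ holomorphic near zero. So the solution has a simple pole at $t=0$.\epf

\section{Set of singular points}

Let $S$ be the Riemann surface of a solution, that is, the space of all germs obtained from it by meromorphic continuation. Poles are interior points of $S$. The time is a local biholomorphism $t:S\to\mathbb C$, and $|dt|$ defines a length metric on $S$. Let $\overline S$ be the metric completion. We call $B=\overline S\setminus S$ the \emph{singular set} of the solution. This is the usual way to attach finite singular points to a Riemann surface spread over the plane; see, e.g., \cite{BPM}.

The set $B$ is closed in $\overline S$, and hence complete. The function $t$ extends continuously to $\overline S$. A rectifiable path starting at $t(P)$, $P\in S$, either lifts to $S$, or its maximal lift ends at a point of $B$. In particular, the distance from $P$ to $B$ equals the radius of meromorphy $R(P)$.

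\begin{theorem}\label{Perfect}
The singular set $B$ of every ordinary solution is non-empty and perfect. Moreover, in every neighborhood of a point of $B$ there are points of $B$ lying over uncountably many different values of $t$.
\end{theorem}

\pf By Theorem \ref{Landau}, $B$ is not empty. Suppose that a non-empty open subset of $B$ has a countable image under $t$. By Baire's theorem, $t$ is constant on a smaller non-empty open subset. After a shift of time, there are $b\in B$ and $\delta>0$ such that all points of $B$ within distance $6\delta$ of $b$ lie over $t=0$.

Choose $P\in S$ within distance $\delta/2$ of $b$, with $t(P)\ne0$. Then $|t(P)|<\delta/2$. The radius of the punctured disc $0<|t|<\delta$ through $t(P)$ lifts to $S$, since its lift stays within $6\delta$ of $b$ and does not lie over $0$. As $t\to0$, the lift converges to a point $b'\in\overline S$ within distance $\delta$ of $b$.

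Now take any lifted radius converging to $b'$. Its points are within $2\delta$ of $b$. A half-circle $|t|=r$ starting from one of them has length less than $4\delta$, so it also lifts. By the monodromy theorem, these lifts form a lift of the punctured half-disc. The opposite radius again converges to $b'$, since the length $\pi r$ tends to zero.

Repeating this construction in both directions, we continue the germ $P$ to the universal cover of the punctured disc. By Theorem \ref{Picard}, the germ is meromorphic in $|t|<\delta$. Hence $R(P)>\delta/2$, which contradicts the choice of $P$.\epf

\section{Kac -- Moody algebras}

The bound for the radius is not special to the mixmaster model. Let $\hat A=(A_{ij})$ be an indecomposable non-degenerate generalized Cartan matrix of size $r$. Its Toda chain and the tau functions of a solution are defined by
\be\label{Toda}
(\log v_i)''=\sum_{j=1}^rA_{ij}v_j,\qquad (\log\tau_j)''=-v_j ,
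\ee
where $v_1\cdots v_r\not\equiv0$. For a chain of the form (\ref{Ham}) built on simple roots, one has $v_j=-\frac12g_j\langle{\bf a}_j,{\bf a}_j\rangle e^{({\bf a}_j,{\bf q})}$.

In finite type the tau functions are entire \cite{Kostant}. In indefinite type there are positive integers $n_i$ with
\be\label{cone}
\sum_in_iA_{ij}<0\qquad\text{for all }j
\ee
\cite[Theorem 4.3]{Kac}. For the hyperbolic algebra of the three spacelike mixmaster roots one can take $n=(1,1,1)$.

\begin{theorem}\label{KM}
Let $\hat A$ be of indefinite type, and let $n$ satisfy (\ref{cone}). If the tau functions of a solution of (\ref{Toda}) are holomorphic in $|t-t_0|<R$, then at $t_0$
$$
R^{2(n_1+\cdots+n_r)}\,|v_1^{n_1}\cdots v_r^{n_r}|\le C(\hat A,n).
$$
In particular, no solution has all its tau functions entire.
\end{theorem}

\pf By scaling, let $t_0=0$ and $R=1$. If $\tau_j$ has order $c_j\ge0$ at some point, then by (\ref{Toda}) $v_i$ has order $-\sum_jA_{ij}c_j$ there. So a monomial $\prod v_i^{k_i}$ is holomorphic whenever $\sum_ik_iA_{ij}\le0$ for all $j$.

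Put $V=\prod v_i^{n_i}$. For a large integer $N$, the $2r$ functions $F_i^\pm=V^Nv_i^{\pm1}$ are holomorphic monomials with non-negative exponents. We have $v_i^2=F_i^+/F_i^-$ and $v_j=\sum_i(\hat A^{-1})_{ji}(\log v_i)''$. Therefore $|v_j|\le C\Lambda^2$, and (\ref{Lambda}) holds for the $F_i^\pm$. Their product is $V^{2rN}$, which is bounded at the origin by Lemma \ref{self}.\epf

\section{Conclusions}

The integer Kovalevskaya exponents of the mixmaster model do reflect a regularity, but only a local one: all isolated singular points are poles. The sign conditions on the Borcherds -- Cartan matrix make the exponentials of the isotropic roots holomorphic at the generic poles, and this leads to a bound for the radius of meromorphy. The two facts together force a perfect singular set. So the functions that describe a non-axisymmetric mixmaster universe have uncountably many non-polar singular points in complex time, like the modular functions of the Darboux -- Halphen solution.

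This changes the picture suggested by the perturbative Painlev\'e test. The branched essential singularity found in \cite{LMC} belongs to the equations in variations, and no solution of the full system has an isolated singularity of that kind. The multivaluedness detected there is not affected. The non-isolated singularities seen numerically in \cite{BD} are present in every solution outside the Taub and BGPP families.

We have not proved that the singular set always contains a curve, nor that poles accumulate at each of its points. These finer features of the picture in \cite{BD} remain open, as does the Hausdorff dimension of the singular set. The constant in Theorem \ref{Landau} has not been computed, and its exponents are not claimed to be optimal.

\end{document}
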